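\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{construction}[formula]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title[Spheres and hyperelliptic manifolds]{Spheres and hyperelliptic manifolds defined by vector-colorings of simple polytopes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S12, 57S17, 57S25, 57M12, 52B70}
\keywords{Real moment-angle manifold, vector-coloring, hyperelliptic involution, small cover, aspherical manifold}

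\begin{abstract}
For a simple polytope $P$ of any dimension $n$ with $m$ facets we determine all subgroups $H\subset\Z_2^m$ such that $\R\mathcal Z_P/H$ is homeomorphic to $S^n$, and all hyperelliptic involutions in $\Z_2^m/H$. The answers were known for $n\leqslant4$ by work of N.~Erokhovets. We show that his conjectural description of the spheres fails in every dimension $n\geqslant5$, although it holds for quotients by hyperelliptic involutions when $H$ acts freely. In every dimension $n\geqslant3$ we construct an aspherical hyperelliptic small cover. In particular, $S^n$ has an aspherical double branched cover. Finally, for $n\geqslant5$ we list all geometries in which a compact right-angled polytope gives a manifold with such an involution.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $P$ be a simple convex $n$-polytope, $n\geqslant2$, with facets $F_1,\dots,F_m$. A \emph{vector-coloring of rank $r$} assigns to the facets vectors $\Lambda_1,\dots,\Lambda_m$ spanning $\Z_2^r$. It defines the space
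$$
N(P,\Lambda)=P\times\Z_2^r/\sim,\qquad (p,a)\sim(p,b)\ \text{ if }\ a-b\in\langle\Lambda_i\colon p\in F_i\rangle,
$$
with an action of $\Z_2^r$. These spaces are exactly the quotients of the real moment-angle manifold $\R\mathcal Z_P$ of toric topology \cite{DJ91,BP15} by subgroups of $\Z_2^m$. The subgroup acts freely when $\Lambda$ is \emph{linearly independent}, which means that the $n$ vectors at each vertex of $P$ are linearly independent. If in addition $r=n$, then $N(P,\Lambda)$ is a \emph{small cover}. An involution is \emph{hyperelliptic} if its orbit space is homeomorphic to $S^n$. We study three questions arising from the papers \cite{E24,E24b} by N.~Erokhovets.

\begin{question}\label{Q1}
Which of the spaces $N(P,\Lambda)$ are spheres?
\end{question}
\begin{question}\label{Q2}
Which elements of $\Z_2^r$ act as hyperelliptic involutions?
\end{question}
\begin{question}\label{Q3}
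In which dimensions do such involutions occur on small covers, on aspherical manifolds, and on geometric manifolds?
\end{question}

Merging adjacent facets of the same color gives a complex $\CC(P,\Lambda)$ on $\partial P$. Let $\CC(n,r)$ be the complex of faces of $\{x\in S^n\colon x_1,\dots,x_r\geqslant0\}$. We write $\CC(P,\Lambda)\simeq\CC(n,r)$ if some homeomorphism of $P$ onto this set matches the facets of the two complexes. In this case $N(P,\Lambda)$ is a sphere. The converse is Conjecture~5.10 of \cite{E24}. It was proved for $n=3$ in \cite[Theorem 10.1]{E24} and for $n=4$ in \cite{E24b}. For general $n$ the latter paper gives a necessary condition in terms of rational homology.

Theorem \ref{th:sphere} answers {\bf Question \ref{Q1}} for all $n$: \emph{the space $N(P,\Lambda)$ is a sphere if and only if the distinct values of $\Lambda$ form a basis and, for each nonempty proper set of values, the union of the corresponding facets is acyclic over $\Z$}. Theorem \ref{th:nonst} settles the conjecture: \emph{it has infinitely many counterexamples for each $n\geqslant5$ and each rank $2\leqslant r\leqslant n+1$}. The homology splitting used here is due to M.~Davis \cite{D87}. The idea that acyclic, non-simply connected faces produce non-standard reflection groups also goes back to his work \cite{D83}.

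{\bf Question \ref{Q2}} was answered for $n=3$ in \cite[Theorems 11.5 and 11.7]{E24} and for $n=4$ in \cite{E24b}. Theorem \ref{th:hyp} answers it for all $n$. In particular, \emph{for a linearly independent coloring the quotient by a hyperelliptic involution always has the conjectured form}. We also prove that \emph{if $N(P,\Lambda)$ is not a sphere, then $\Z_2^r$ contains at most $\lfloor(n+2)^2/4\rfloor$ hyperelliptic involutions}, and this bound is sharp.

{\bf Question \ref{Q3}} originates in the three-dimensional examples of A.D.~Mednykh and A.Yu.~Vesnin \cite{M90,VM99}. A hyperelliptic small cover of dimension $4$ was found by A.~Koretskii (see \cite[Section 8]{E24}), and \cite{E24b} contains a hyperelliptic manifold modelled on $\mathbb L^2\times\mathbb L^2$. To our knowledge, neither hyperelliptic small covers nor closed aspherical hyperelliptic manifolds were known for $n\geqslant5$. Theorem \ref{th:asph} shows that \emph{aspherical hyperelliptic small covers exist in every dimension $n\geqslant3$}.

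Geometric examples are much scarcer. Following a question of Mednykh, \cite{E24b} asks for which products of spherical, Euclidean and hyperbolic spaces a compact right-angled polytope gives a manifold with a hyperelliptic involution in $\Z_2^r$. That paper settles the case $n=4$ and constructs six series of examples in higher dimensions. In Theorem \ref{th:geom} we prove that \emph{for $n\geqslant5$ no other geometry occurs}. In particular, none of these geometric manifolds is aspherical.

Section \ref{sec:ac} introduces acyclic colorings. Sections \ref{sec:sph} and \ref{sec:nonst} treat Question \ref{Q1}, and Section \ref{sec:hyp} treats Question \ref{Q2}. In Section \ref{sec:small} we build hyperelliptic small covers, in Section \ref{sec:asph} we make them aspherical, and in Section \ref{sec:geom} we classify the geometries.

\section{Acyclic colorings}\label{sec:ac}
Homology has integer coefficients unless stated otherwise. We put $\tH_{-1}(\varnothing)=\Z$, so acyclic spaces are nonempty. Let $K$ be the boundary complex of the polytope dual to $P$. Its vertices $v$ correspond to the facets $F_v$ of $P$. We call such complexes \emph{polytopal spheres}. Joins, stellar subdivisions, and connected sums along maximal simplices of polytopal spheres are polytopal: they are dual to products, face truncations, and connected sums of simple polytopes (see \cite{BP15}).

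A \emph{coloring} of a simplicial complex $K$ in $k$ colors is a surjection $c$ from its vertex set to $[k]=\{1,\dots,k\}$. For $I\subset[k]$ let $K_I$ be the full subcomplex on the vertices with colors in $I$. If $K$ is dual to $P$, we also regard $c$ as a coloring of the facets and set
$$
G_i=\bigcup_{c(v)=i}F_v,\qquad P_I=\bigcup_{i\in I}G_i,\qquad G_I=\bigcap_{i\in I}G_i,\qquad G_\varnothing=P.
$$
By the nerve lemma $P_I$ is homotopy equivalent to $K_I$. By \cite[Lemma 2.2]{E24} a nonempty $G_I$ is a compact $(n-|I|)$-manifold with boundary $\bigcup_{j\notin I}G_{I\cup\{j\}}$.

\begin{definition}
A coloring is \emph{acyclic} if $K_I$ is acyclic for every $I$ with $\varnothing\ne I\ne[k]$.
\end{definition}

If $K$ is a sphere, then by Alexander duality $K_I$ is acyclic if and only if $K_{[k]\setminus I}$ is. Thus it suffices to check one set in each complementary pair.

\begin{lemma}\label{lem:faces}
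A coloring of $P$ is acyclic if and only if $G_I$ is acyclic whenever $\varnothing\ne I\ne[k]$. In this case $k\leqslant n+1$ and $G_{[k]}$ has the homology of $S^{n-k}$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_s$ be subcomplexes of a cell complex such that any $t$ of them, $1\leqslant t<s$, have acyclic intersection. Then
$$
\tH_q(X_1\cup\dots\cup X_s)\cong\tH_{q-s+1}(X_1\cap\dots\cap X_s).
$$
Indeed, by induction on $s$ the union $X_1\cup\dots\cup X_{s-1}$ is acyclic. The Mayer--Vietoris sequence identifies the left side with $\tH_{q-1}(\bigcup_{i<s}(X_i\cap X_s))$, and the induction hypothesis applies again. Using this formula for the sets $G_i$, $i\in I$, we get the first claim by induction on $|I|$. For $I=[k]$ the union is $\partial P$, which gives the second claim.
\end{proof}

By \emph{subdividing an edge $uv$ by a vertex $z$} we mean the stellar subdivision at $uv$ with the new vertex $z$. A complex is \emph{flag} if any set of pairwise adjacent vertices is a simplex. A polytope is flag if its dual complex is.

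\begin{lemma}\label{lem:edge}
An edge subdivision of a flag complex is flag. If an edge $uv$ of a colored complex is subdivided by a vertex $z$ of color $c(u)$, then the homotopy types of all $K_I$ are preserved.
\end{lemma}
\begin{proof}
A clique not containing $z$ is an old simplex not containing $uv$. If $\sigma\cup\{z\}$ is a clique, then $\sigma\cup\{u,v\}$ was a clique and $uv\not\subset\sigma$, so $\sigma\cup\{z\}$ is a simplex.

If $c(u)\notin I$, then $K_I$ does not change. If $c(u),c(v)\in I$, it is subdivided. In the remaining case the cone $z*u*(\lk uv)_I$ is attached along the contractible complex $u*(\lk uv)_I$.
\end{proof}

\section{A criterion when $N(P,\Lambda)$ is a sphere}\label{sec:sph}
We regard a vector-coloring as a coloring whose colors are its distinct values.

\begin{theorem}\label{th:sphere}
For any vector-coloring $\Lambda$ of rank $r$ of a simple $n$-polytope $P$, $n\geqslant2$, the following conditions are equivalent:
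\begin{enumerate}
\item $N(P,\Lambda)$ is homeomorphic to $S^n$;
\item $N(P,\Lambda)$ has the integral homology of $S^n$;
\item the distinct values of $\Lambda$ form a basis of $\Z_2^r$, and the coloring is acyclic.
\end{enumerate}
\end{theorem}

In (2) the space $N=N(P,\Lambda)$ is not assumed to be a manifold. We use its regular cell structure with cells $(F,a)$, where $F$ is a face of $P$, possibly $P$ itself, and $a\in\Z_2^r/\langle\Lambda_i\colon F\subset F_i\rangle$.

\begin{lemma}\label{lem:basis}
If $H_n(N;\Z_2)\ne0$ and $H_{n-1}(N;\Z_2)=0$, then the distinct values of $\Lambda$ form a basis.
\end{lemma}
\begin{proof}
An $n$-chain modulo $2$ is a function $f\colon\Z_2^r\to\Z_2$. The coefficient of $(F_i,a)$ in $\partial f$ is $f(a)+f(a+\Lambda_i)$ if $\Lambda_i\ne0$, and $f(a)$ if $\Lambda_i=0$. Hence a nonzero cycle must be the constant $1$, and its existence implies that all $\Lambda_i$ are nonzero.

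Fix a value $v$, and let $W$ be the sum of all cells $(F_i,a)$ with $\Lambda_i=v$. An $(n-2)$-cell $(F_i\cap F_j,a)$ lies in exactly two cells of $W$ if $v\in\{\Lambda_i,\Lambda_j\}$, whether or not $\Lambda_i=\Lambda_j$. Otherwise it lies in none. So $W$ is a cycle, and $W=\partial f$ for some $f$. Adding $v$ to the argument changes $f$, while adding any other value of $\Lambda$ does not. Thus $v$ is not a sum of other values.
\end{proof}

The next lemma is a special case of the main formula of \cite{D87}.

\begin{lemma}\label{lem:hom}
If the distinct values of $\Lambda$ form a basis $e_1,\dots,e_r$, then $H_q(N)\cong\bigoplus_{I\subset[r]}\tH_{q-1}(P_I)$.
\end{lemma}
\begin{proof}
The group ring $R=\Z[t_1,\dots,t_r]/(t_i^2-1)$ has the $\Z$-basis $u_I=\prod_{i\in I}(1-t_i)$, $I\subset[r]$. The cells over a face $F$ span the group $F\otimes R/(1-t_i\colon F\subset G_i)$, and $\partial(F\otimes u)=\partial F\otimes u$. In this quotient $u_I=0$ if $F\subset P_I$, and the remaining $u_I$ form a basis. Hence the cellular chain complex of $N$ is $\bigoplus_IC_*(P,P_I)$.
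\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sphere}]
Clearly (1) implies (2). In Lemma \ref{lem:hom} the sets $I=\varnothing$ and $I=[r]$ contribute $\Z$ in degrees $0$ and $n$. So the two lemmas show that (2) and (3) are equivalent.

Assume (3). The distinct values at each vertex are linearly independent, so $N$ is a closed manifold by \cite[Theorem 5.1]{E24}. Let $N_j\subset N$ be the union of the copies $P\times a$ with $a\in\langle e_1,\dots,e_j\rangle$. Then $N_j$ consists of two copies of $N_{j-1}$ meeting in
$$
\bigcup_{a\in\langle e_1,\dots,e_{j-1}\rangle}G_j\times a.
$$
All nonempty sets $P_I$ are connected, so $G_j$ is connected and meets each $G_i$. Therefore the displayed set is connected. Starting from $N_0=P$, van Kampen's theorem gives $\pi_1(N)=1$. A closed simply connected manifold with the homology of $S^n$ is homeomorphic to $S^n$ by the topological Poincar\'e theorem \cite{N66,F82,MT07}.
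\end{proof}

\section{Standard and non-standard spheres}\label{sec:nonst}
The difference between Theorem \ref{th:sphere} and the conjecture lies entirely in the fundamental groups of faces.

\begin{proposition}\label{prop:std}
Let $c$ be an acyclic coloring of $P$ in $k$ colors. Then $\CC(P,c)\simeq\CC(n,k)$ if and only if all the manifolds $G_I$ of dimension at least $3$ are simply connected. This always holds for $n\leqslant4$.
\end{proposition}
\begin{proof}
In $\CC(n,k)$ the face with index $[k]$ is $S^{n-k}$ and all other faces are disks. This proves necessity.

Conversely, we construct a homeomorphism by descending induction on $I$. By Lemma \ref{lem:faces} and the Poincar\'e theorem, $G_{[k]}$ is homeomorphic to $S^{n-k}$. Let $I\ne[k]$, and suppose that $\partial G_I$ has been identified with the boundary of the corresponding disk. The manifold $G_I$ is contractible. Capping it with a disk gives a homotopy sphere, hence a sphere. So $G_I$ is a disk by the generalized Schoenflies theorem \cite{B60}, and the homeomorphism extends to $G_I$ by coning. The last step is $I=\varnothing$.

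For $n\leqslant4$ only the facets $G_i$ with $n=4$ and $k\geqslant2$ need checking. Such a facet is an acyclic $3$-manifold in $S^3$. Its boundary is $S^2$, so it is simply connected by van Kampen's theorem.
\end{proof}

This recovers the criteria of \cite{E24,E24b} for $n\leqslant4$. For $r=1$ the conjecture is trivial, and for $r>n+1$ there are no spheres. It fails in all the remaining cases.

\begin{theorem}\label{th:nonst}
Let $2\leqslant r\leqslant n+1$, and let $A\subset S^{n-1}$ be a compact acyclic subpolyhedron. There is a vector-coloring $\Lambda$ of rank $r$ of a simple $n$-polytope $P$ such that $N(P,\Lambda)$ is homeomorphic to $S^n$ and $G_1$ is homotopy equivalent to $A$.

For every $n\geqslant5$ and every such $r$ this gives infinitely many pairwise inequivalent complexes $\CC(P,\Lambda)\not\simeq\CC(n,r)$.
\end{theorem}
\begin{proof}
Realize $S^{n-1}$ as the boundary of a simplex around $0\in\R^n$ and triangulate $A$ linearly. Choose linear functions $\ell_1,\dots,\ell_s$ spanning $(\R^n)^*$ such that the cone over each simplex of $A$ is given by some of the inequalities $\pm\ell_i\geqslant0$. The cones over the faces of the polytope $\{\sum|\ell_i|\leqslant1\}$ are the cones of the arrangement $\{\ell_i=0\}$. So radial projection identifies $A$ with a subcomplex of the boundary of this polytope. The barycentric subdivision $K$ of this boundary is a polytopal sphere in which $A$ is full. Give color $1$ to the vertices of $A$ and color $2$ to the others. By Alexander duality this coloring is acyclic.

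Suppose that we have an acyclic coloring in $k$ colors, $2\leqslant k\leqslant n$. Since $G_{[k]}\ne\varnothing$, some maximal simplex carries all colors. Subdivide it stellarly and give the new vertex color $k+1$. The complexes $K_I$ with $I\subsetneq[k]$ do not change, and $K_{[k]}$ becomes a ball. Hence the new coloring is acyclic. On reaching $r$ colors, replace them by basis vectors and apply Theorem \ref{th:sphere}.

By Zeeman's theorem \cite{Z65}, the Poincar\'e homology $3$-sphere with an open ball removed embeds in $S^4$, as a fiber of the $5$-twist spun trefoil. For $n\geqslant5$ take $t\geqslant1$ copies of it in disjoint balls of $S^4\subset S^{n-1}$, and join them by $t-1$ arcs to get an acyclic polyhedron $A$. Then $\pi_1(G_1)$ is the free product of $t$ binary icosahedral groups. These groups are nontrivial and pairwise non-isomorphic. Since each complex has only $r$ facets, infinitely many equivalence classes occur.
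\end{proof}

\section{Hyperelliptic involutions}\label{sec:hyp}
For $\tau\in\Z_2^r\setminus\{0\}$ let $\Lambda_\tau$ be the composition of $\Lambda$ with the projection to $\Z_2^r/\langle\tau\rangle$. Then $N(P,\Lambda)/\langle\tau\rangle=N(P,\Lambda_\tau)$. As in \cite{E24}, we call $\tau$ \emph{special} if $\CC(P,\Lambda_\tau)\simeq\CC(n,r-1)$.

\begin{definition}
A coloring of a simplicial complex is \emph{Hamiltonian} if each simplex contains at most one monochromatic edge.
\end{definition}

This is the dual form of the Hamiltonian subcomplexes of \cite{E24b}. If $\Lambda$ is linearly independent, then $\Lambda_\tau$ is Hamiltonian. Indeed, a monochromatic edge $uv$ satisfies $\Lambda_u+\Lambda_v=\tau$, and two such edges in one simplex would give a linear relation.

\begin{theorem}\label{th:hyp}
Let $\Lambda$ be a vector-coloring of rank $r$ of a simple $n$-polytope $P$, $n\geqslant2$.
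\begin{enumerate}
\item An involution $\tau\in\Z_2^r$ is hyperelliptic if and only if $\Lambda_\tau$ takes exactly $r-1$ values and is acyclic.
\item If $\Lambda$ is linearly independent, then every hyperelliptic $\tau\in\Z_2^r$ is special. Without this hypothesis the statement fails for each $n\geqslant5$.
\item If $N(P,\Lambda)$ is not a sphere, then $\Z_2^r$ contains at most $\lfloor(n+2)^2/4\rfloor$ hyperelliptic involutions. The bound is attained for each $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (1) is Theorem \ref{th:sphere} for $\Lambda_\tau$.

(2) Let $k=r-1$ and consider the coloring $\Lambda_\tau$. A set $G_I$ is covered by the faces of $P$ dual to the simplices with color set $I$ and no repeated color. Since the coloring is Hamiltonian, no three of these faces meet. By the nerve lemma $G_I$ is homotopy equivalent to a graph. For $I\ne[k]$ it is acyclic, hence contractible. Also $\dim G_{[k]}\leqslant1$, since $r\geqslant n$. Now Proposition \ref{prop:std} applies. For a counterexample with $n\geqslant5$, take a non-standard sphere of rank $3$ from Theorem \ref{th:nonst} and $\tau=e_2+e_3$.

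(3) Suppose that a hyperelliptic involution exists. Then $r\leqslant n+2$. Let $X$ be the set of values of $\Lambda$.

If $X=\{e_1,\dots,e_r\}$ is a basis, then some $K_I$ with $\varnothing\ne I\ne[r]$ is not acyclic. By (1), each hyperelliptic involution has the form $e_i+e_j$ with $i\in I$ and $j\notin I$. There are at most $\lfloor r^2/4\rfloor$ of these.

If $X$ is not a basis and $\tau$ is hyperelliptic, then $X$ contains at least two pairs $\{x,x+\tau\}$. Since $X$ projects onto a basis, the quadruples in $X$ with zero sum are exactly the unions of two such pairs. Fix one quadruple. Every hyperelliptic involution is a sum of two of its elements, so there are at most three.

Finally, let $p=\lfloor n/2\rfloor$, $q=\lceil n/2\rceil$ and $N=\R\mathcal Z_{\Delta^p\times\Delta^q}=S^p\times S^q$. The only nonempty proper full subcomplexes of $\partial\Delta^p*\partial\Delta^q$ that are not acyclic are the two factors. This gives $(p+1)(q+1)=\lfloor(n+2)^2/4\rfloor$ hyperelliptic involutions.
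\end{proof}

\begin{proposition}\label{prop:Ham}
Let $n\geqslant3$. The polytope $P$ has a linearly independent vector-coloring of rank $k+1$ with a hyperelliptic involution in $\Z_2^{k+1}$ if and only if $k<m$ and $K$ has an acyclic Hamiltonian coloring in $k$ colors. In this case $n-1\leqslant k\leqslant n+1$.
\end{proposition}
\begin{proof}
Necessity and the inequalities follow from the results above. Conversely, a Hamiltonian coloring $c$ has $k\geqslant n-1\geqslant2$, and each $K_{\{i\}}$ is an acyclic graph, that is, a tree. Choose a function $\chi$ on the vertices with values $0,1$ that differ at the ends of each monochromatic edge. For a basis $e_1,\dots,e_k,\tau$ put $\Lambda_v=e_{c(v)}+\chi(v)\tau$, as in \cite[Section 8]{E24}. This coloring is linearly independent. It has rank $k+1$, since one of the trees has an edge. The involution $\tau$ is hyperelliptic by Theorem \ref{th:hyp}.
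\end{proof}

\section{Hyperelliptic small covers}\label{sec:small}
Small covers correspond to $k=n-1$. In this case a coloring is Hamiltonian exactly when every maximal simplex carries all colors.

\begin{theorem}\label{th:small}
For each $n\geqslant2$ there is a polytopal $(n-1)$-sphere with an acyclic Hamiltonian coloring in $n-1$ colors.
\end{theorem}

\begin{construction}\label{con:step}
Let $K^0$ be such a sphere, with $k=n-1$ colors.

\emph{Doubling.} Choose a monochromatic edge $ww_0$, of color $j$ and with link $L$. Subdivide it by a vertex $z$ of color $j$, and choose a maximal simplex $\varphi$ containing $z$ and $w_0$. Take two copies of the resulting sphere, delete the interior of $\varphi$ from both, and identify the two copies of $\partial\varphi$. Call this connected sum $K$. Let $w_1,w_2$ be the copies of $w$, and let $L_1,L_2$ be the copies of $L$. Put $Y=\lk_Kz$.

\emph{Suspension.} Form the suspension of $K$ with poles $t_1,t_2$ of color $k+1$. Write $z_1=z$, and subdivide the edge $z_1t_2$ twice. The old star of $z$ becomes the join of $Y$ with a path $(t_1,z_1,t_0,z_2,t_2)$. Give $t_0$ color $k+1$ and $z_2$ color $j$.

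\emph{Cutting.} Subdivide the edges $z_1w_1$ and $z_2w_2$ by vertices of color $k+1$. We obtain a polytopal $n$-sphere $K'$ colored in $k+1$ colors.
\end{construction}

\begin{proof}[Proof of Theorem \ref{th:small}]
For $n=2$ take a triangle in one color. It remains to check that the coloring of $K'$ is Hamiltonian and acyclic.

Before the cutting step every maximal simplex carries all $k+1$ colors. Subdividing a monochromatic edge removes no color from a maximal simplex. So the coloring of $K'$ is Hamiltonian.

For $\varnothing\ne I\subsetneq[k]$ the complex $K_I$ is a union of two acyclic complexes along the nonempty simplex $\varphi_I$, by Lemma \ref{lem:edge}. Hence it is acyclic. Let $D$ be obtained from $K$ by deleting the vertex $z$, and let $A_s$ be obtained from $Y$ by deleting $w_s$, $s=1,2$. The vertices $w_1$ and $w_2$ are not adjacent, so $A_1\cup A_2=Y$. We have
$$
K=D\cup\bigl(z*(A_1\cup A_2)\bigr),\qquad K'_{[k]}=D\cup(z_1*A_1)\cup(z_2*A_2).
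$$
By Alexander duality it suffices to show that $K'_I$ is acyclic for all nonempty $I\subset[k]$.

If $j\notin I$, then $K'_I=K_I$. If $I=[k]$, the claim holds because each of $D$, $A_1$, $A_2$ is a sphere with a vertex deleted, and so is acyclic.

Let $j\in I\ne[k]$. The complex $A_1\cap A_2$ is the cone $w_0*(L_1\cup L_2)$ with the single maximal simplex $\varphi\setminus\{z\}$ removed. This simplex carries all $k$ colors, so $(A_1\cap A_2)_I$ is a cone. By the Mayer--Vietoris sequence the map
$$
\tH_*((A_1)_I)\oplus\tH_*((A_2)_I)\to\tH_*(Y_I)
$$
is an isomorphism. Therefore the simplicial map $K'_I\to K_I$ sending $z_1,z_2$ to $z$ induces an isomorphism $H_*(K'_I,D_I)\to H_*(K_I,D_I)$. It is the identity on $D_I$, so $K'_I$ is acyclic by the five lemma.
\end{proof}

\section{Aspherical hyperelliptic manifolds}\label{sec:asph}
\begin{theorem}\label{th:asph}
For each $n\geqslant3$ and each $r\in\{n,n+1,n+2\}$ there is a flag simple $n$-polytope $P$ with a linearly independent vector-coloring $\Lambda$ of rank $r$ such that $\Z_2^r$ contains a hyperelliptic involution. The closed manifold $N(P,\Lambda)$ is locally $\mathrm{CAT}(0)$, and hence aspherical. It is a double cover of $S^n$ branched along a locally flat submanifold of codimension two.
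\end{theorem}

By Proposition \ref{prop:Ham} no other rank is possible. We will make a colored sphere flag by edge subdivisions; for uncolored complexes this is a standard tool, see \cite{LN16}. The difficulty is that subdividing an edge may put two monochromatic edges into one simplex. The following colored ball repairs this.

\begin{construction}\label{con:ball}
Let $a,b,j$ be three colors. Let $C$ be the hexagon $(x_0,x_1,x_2,x_3,x_4,y)$ with colors $(a,a,a,a,b,j)$. Let $O$ be its suspension with poles $u,u'$ of color $j$. In the $3$-ball $z*O$ subdivide six edges $zx$ in turn:
$$
\begin{array}{c|c|c|c}
x&\text{new vertex}&\text{its color}&\text{the cycle }\lk(zx)\\ \hline
x_3&p_1&b&(x_2,u,x_4,u')\\
x_4&p_2&a&(p_1,u,y,u')\\
x_1&p_3&b&(x_0,u,x_2,u')\\
u&p_4&b&(x_0,p_3,x_2,p_1,p_2,y)\\
p_4&p_5&j&(x_0,p_3,x_2,p_1,p_2,y)\\
p_1&p_6&a&(x_2,p_5,p_2,u')
\end{array}
$$
The $i$-th step creates the tetrahedra of $xp_i*\lk(zx)$ and replaces $x$ by $p_i$ in the link of $z$. At the end this link is the suspension of $(x_0,p_3,x_2,p_6,p_2,y)$ with poles $p_5,u'$. Give $z$ color $b$. We obtain a colored ball $B$ with $\partial B=O$.
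\end{construction}

\begin{lemma}\label{lem:ball}
Every tetrahedron of $B$ carries all three colors, and $B_I$ is acyclic for every nonempty $I\subset\{a,b,j\}$.
\end{lemma}
\begin{proof}
In each row of the table $x$ and $p_i$ have different colors, and each edge of the cycle contains the third color. Each triangle of the final link of $z$ contains the colors $a$ and $j$. This proves the first claim. The monochromatic edges are
\begin{gather*}
a\colon\ x_0x_1,\ x_1x_2,\ x_2x_3,\ x_2p_6,\ p_6p_2;\\
b\colon\ x_4p_1,\ p_1p_4,\ p_4p_3,\ p_3z;\qquad j\colon\ yu,\ yu',\ yp_5.
\end{gather*}
So each color spans a tree that meets $O$ in a subtree. Every interior simplex of $B$ has an interior vertex, so the double $\widehat B$ of $B$ along $O$ is a simplicial $3$-sphere. Each color spans a tree in $\widehat B$. By Alexander duality $\widehat B_I$ is acyclic for $|I|=2$, and hence so is its retract $B_I$. Finally, $B$ itself is a ball.
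\end{proof}

\begin{lemma}\label{lem:move}
Let $K$ have an acyclic Hamiltonian coloring, and let $e$ be an edge. There is a sequence of edge subdivisions that destroys $e$ and after which the coloring extends to an acyclic Hamiltonian coloring in the same colors. Each new vertex is of one of two kinds:
\begin{enumerate}
\item it subdivides a monochromatic edge of $K$ whose color does not occur on $e$, and it has the color of that edge;
\item it lies in the relative interior of a simplex of $K$ containing $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subdividing a monochromatic edge by a vertex of its own color preserves both properties. So assume that $e=x_0x_4$ with $c(x_0)=a\ne b=c(x_4)$.

\emph{Step 1.} Each monochromatic edge $uu'$ of $\lk e$ has a color $j\ne a,b$. Subdivide it by a vertex $y$ of color $j$. Let $\mathcal Y$ consist of these new vertices and of all vertices of color $a$ in $\lk e$. The Hamiltonian property of $K$ has the following consequences. No two vertices of $\mathcal Y$ are adjacent in the new link of $e$, and every monochromatic edge of this link meets $\mathcal Y$. For $y\in\mathcal Y$ the link of the triangle $e\cup\{y\}$ is a complex $L_y$ if $c(y)=a$, and is the suspension of a complex $L_y$ with poles $u,u'$ otherwise. In both cases $L_y$ has no monochromatic edges and no vertices of colors $a$, $b$, $c(y)$.

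\emph{Step 2.} Subdivide $e$ by $x_3$, then each edge $x_3y$, $y\in\mathcal Y$, by a vertex $z_y$, then $x_0x_3$ by $x_2$, and then $x_0x_2$ by $x_1$. Give all these vertices color $a$. By Lemma \ref{lem:edge} the coloring is still acyclic.

A simplex that contains one of $x_1,x_2,x_3$ but no $z_y$ lies in $\{x_i,x_{i+1}\}\cup\rho$, where $\rho\in\lk e$ is disjoint from $\mathcal Y$. The colors on $\rho$ are distinct and differ from $a$, so this simplex has at most one monochromatic edge. Thus the Hamiltonian property can fail only on simplices containing some $z_y$. The vertices $z_y$ are pairwise non-adjacent. The star of $z_y$ is $T_y*L_y$, where $T_y$ is the cone over the hexagon $(x_0,\dots,x_4,y)$ if $c(y)=a$, and $T_y=z_y*O$ otherwise.

\emph{Step 3.} If $c(y)=a$, change the color of $z_y$ to $b$. Then every triangle of the disk $T_y$ carries both colors, and each color spans a path. If $c(y)\ne a$, turn $T_y$ into $B$ by Construction \ref{con:ball}. In either case call the new colored ball $T_y'$. By Lemma \ref{lem:ball} and the properties of $L_y$, the resulting coloring is Hamiltonian.

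It remains to check that each replacement preserves acyclicity. For any $I$ the complexes $(T_y)_I$ and $(T'_y)_I$ are both empty or both acyclic. For $T_y'$ this was shown above, and a nonempty $(T_y)_I$ is a cone with apex $z_y$, $x_4$ or $y$. So in $K_I$ either nothing changes, or the acyclic subcomplex $(T_y*L_y)_I$ is replaced by the acyclic subcomplex $(T'_y*L_y)_I$. Both meet the rest of $K_I$ in $(\partial T_y*L_y)_I$. By excision the homology of $K_I$ does not change.
\end{proof}

\begin{proposition}\label{prop:flag}
Any finite complex $K$ with an acyclic Hamiltonian coloring can be made flag by edge subdivisions so that the coloring extends to an acyclic Hamiltonian coloring in the same colors.
\end{proposition}
\begin{proof}
For a vertex $v$ of a subdivision of $K$ let its \emph{carrier} $\kappa(v)$ be the vertex set of the smallest simplex of $K$ containing it. Call an edge $vw$ \emph{bad} if neither of $\kappa(v),\kappa(w)$ contains the other. Its \emph{level} is $|\kappa(v)\cup\kappa(w)|$ and its \emph{type} is $\{c(v),c(w)\}$.

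Let $d$ be the least level of a bad edge in the current subdivision. Apply Lemma \ref{lem:move} to a bad edge $e$ of level $d$. Every new edge has a new endpoint. If a new vertex $v$ has $|\kappa(v)|\geqslant d$, then all bad edges at $v$ have level greater than $d$. This covers all vertices of kind (2), and those of kind (1) that subdivide a bad edge.

Any other new vertex $y$ subdivides a monochromatic edge $uu'$ with, say, $\kappa(u')\subset\kappa(u)$. It has the same color and carrier as $u$. No two vertices of kind (1) are adjacent. So if $yx$ is a bad edge of level at most $d$, then $x$ is an old vertex, and $ux$ was a bad edge of the same level and type. This type differs from that of $e$, because $c(y)$ does not occur on $e$.

Thus the move creates no bad edges of level less than $d$ and no new types at level $d$. It decreases the number of bad edges of level $d$ having the type of $e$. We can therefore eliminate the types at level $d$ one after another, and then pass to the next level. Levels are at most $\dim K+1$, so we arrive at a subdivision without bad edges.

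In this subdivision the carriers of pairwise adjacent vertices form a chain. Hence these vertices, and the edges between them, lie in a single simplex of $K$. That simplex has undergone only edge subdivisions, so its triangulation is flag by Lemma \ref{lem:edge}. Therefore the vertices span a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asph}]
Put $k=r-1$. For $k=n-1$ start with the sphere of Theorem \ref{th:small}. For $k=n$ or $n+1$ start with any coloring of $\partial\Delta^n$ in $k$ colors; it is acyclic and Hamiltonian. Proposition \ref{prop:flag} gives a flag polytopal sphere, which has more than $n+1$ vertices. Proposition \ref{prop:Ham} gives $\Lambda$ and $\tau$.

Since $P$ is flag, the standard cubical structure on $\R\mathcal Z_P$ is locally $\mathrm{CAT}(0)$ by Gromov's criterion (see \cite{D08}). The manifold $N(P,\Lambda)$ is its quotient by a free isometric action. The fixed set of $\tau$ is the preimage of the pairwise disjoint faces $F_u\cap F_v$ dual to monochromatic edges. Near a fixed point $\tau$ changes the signs of two coordinates. This gives the claim about the branch set.
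\end{proof}

\section{Geometric hyperelliptic manifolds}\label{sec:geom}
Let $\mathbb X$ be a product of copies of $\R$, spheres $\mathbb S^p$ and hyperbolic spaces $\mathbb L^p$, where $p\geqslant2$. As in \cite{E24b}, a \emph{right-angled polytope in $\mathbb X$} is a product of compact right-angled polytopes in the factors. These are, respectively, segments, simplices, and flag polytopes of dimension at most $4$; the last bound is due to Nikulin \cite{N82}. A linearly independent vector-coloring of such a product gives a manifold $N(P,\Lambda)$ modelled on $\mathbb X$.

\begin{theorem}\label{th:geom}
Let $\dim\mathbb X=n\geqslant5$. There is a right-angled polytope in $\mathbb X$ with a linearly independent vector-coloring of some rank $r$ and a hyperelliptic involution in $\Z_2^r$ if and only if $\mathbb X$ is one of
$$
\mathbb S^n,\quad \mathbb S^{n-1}\times\R,\quad \mathbb S^{n-2}\times\R^2,\quad \mathbb S^{n-2}\times\mathbb L^2,\quad \mathbb S^p\times\mathbb S^q,\quad \mathbb S^p\times\mathbb S^q\times\R,
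$$
where $p,q\geqslant2$.
\end{theorem}

The examples for these geometries are constructed in \cite{E24b}. The converse rests on a combinatorial fact about arbitrary products.

\begin{proposition}\label{prop:prod}
Let $P^1$ and $P^2$ be simple polytopes of dimensions $n_1\geqslant3$ and $n_2\geqslant1$. Suppose that $P^1\times P^2$ has an acyclic Hamiltonian coloring. Then
\begin{enumerate}
\item if $P^2$ is a simplex and $n_2\geqslant2$, some facet of $P^1$ is a simplex;
\item $P^1$ is not flag.
\end{enumerate}
\end{proposition}
\begin{proof}
The dual sphere is $K=K^1*K^2$. Let $S\subset[k]$ be the set of \emph{shared} colors, which occur in both factors, and let $E$ be the set of colors occurring only in $K^1$. We have $S\ne\varnothing$, since otherwise $K_E=K^1$ would not be acyclic. The Hamiltonian property implies:
\begin{itemize}
\item[(i)] a simplex of $K^1$ or $K^2$ with a vertex of a shared color has no monochromatic edge;
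\item[(ii)] two different shared colors cannot be joined by an edge in both factors.
\end{itemize}

Merge all shared colors on $K^1$ into one color $0$. Since $K^1_I=K_I$ for $I\subset E$, Alexander duality shows that this is an acyclic coloring of $P^1$. We apply Lemma \ref{lem:faces} to it, using $n_1\geqslant3$. First, $|E|\leqslant n_1$. Next, for $j\in E$ the set $G_0\cap G_j$ is nonempty and connected. By (i) it is the disjoint union of the sets $G_0\cap F_u$ with $c(u)=j$. So exactly one vertex $u_j$ of color $j$ has a neighbor of a shared color in $K^1$. Finally, $G_0\cap G_j\cap G_{j'}\ne\varnothing$ for $j,j'\in E$, so the vertices $u_j$ are pairwise adjacent.

(1) Any two vertices of $K^2$ are adjacent. By (i) and (ii), all neighbors in $K^1$ of a vertex $v\in K^1$ of a shared color are among the $u_j$. So the $(n_1-1)$-polytope $F_v\subset P^1$ has at most $n_1$ facets, and it is a simplex.

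(2) Let $\Theta$ be the graph on $S$ in which two colors are adjacent if they are joined by an edge of $K^1$. Suppose that a set $I$ with $|I|\geqslant4$ spans an induced cycle of $\Theta$. If $I=[k]$, then by (i) any triangle of $K^1$ gives a triangle in this cycle, which is impossible. If $I\ne[k]$, then by Lemma \ref{lem:faces} some simplex $\sigma^1*\sigma^2$ of $K$ has color set $I$. The colors of $\sigma^1$ form a clique of $\Theta$, and those of $\sigma^2$ form an independent set by (ii). But a cycle of length at least $4$ is not the union of a clique and an independent set. Hence $\Theta$ is chordal. By Dirac's theorem \cite{D61} it has a vertex $l$ whose neighbors are pairwise adjacent.

Take a vertex $v\in K^1$ of color $l$. Let $Y$ be its link in $K^1$, and let $J$ be the set of colors on $Y$. Then $l\notin J$. Suppose that $|J\cap S|\geqslant2$. The set $(J\cap S)\cup\{l\}$ is a clique of $\Theta$. By (i) and (ii), the complexes $K^2_J$ and $K^2_{J\cup\{l\}}$ are discrete, with at least two and three points respectively. In particular, $J\cup\{l\}\ne[k]$, since $K^2$ is a sphere. The join of a complex with a discrete set of at least two points is acyclic only if the complex is. Thus $K^1_J$ and $K^1_{J\cup\{l\}}$ are both acyclic. However, the vertices of color $l$ in $K^1$ are pairwise non-adjacent, so $H_*(K^1_{J\cup\{l\}},K^1_J)$ has the nonzero direct summand $\tH_{*-1}(Y)$. This contradiction shows that $|J\cap S|\leqslant1$.

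So the vertex set of $Y$ is the union of a clique, formed by some of the $u_j$, and an independent set. If $K^1$ were flag, then $Y$ would be flag. It would then consist of a simplex with cones attached along some of its faces, possibly empty ones, and all its components would be contractible. This is impossible, because $Y$ is a sphere of dimension $n_1-2\geqslant1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}]
Let $P$ be a right-angled polytope in $\mathbb X$ with such a coloring. By Proposition \ref{prop:Ham} it has an acyclic Hamiltonian coloring. Suppose that $\mathbb X$ has no spherical factor. Since $n\geqslant5$, the polytope $P$ is then a product of two flag polytopes, one of which has dimension at least $3$. This contradicts Proposition \ref{prop:prod}(2).

Hence $\mathbb X=\mathbb X^1\times\mathbb S^p$ and $P=P^1\times\Delta^p$ with $p\geqslant2$. If $\dim\mathbb X^1\leqslant2$, then $\mathbb X$ is in the list. Otherwise, by Proposition \ref{prop:prod}(1), some facet of $P^1$ is a simplex of dimension at least $2$. In particular, $P^1$ is not flag. If $\mathbb X^1$ has a single factor, it is therefore a sphere. If it has several factors, then $P^1$ is the product of a segment and this simplex, because a simplex is not a nontrivial product. In that case $\mathbb X^1=\mathbb S^q\times\R$.
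\end{proof}

\end{document}
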